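\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lk}{\operatorname{link}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\widetilde{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Simplicial complexes of minimal codimension]{Simplicial complexes of minimal codimension and vector fields on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(d-1)$-dimensional Buchsbaum complex with homology in degree $i$ has at least $2d-i$ vertices. We show that, in characteristic $2$, a pseudomanifold with boundary can attain this bound only if the sphere $S^{d-i-2}$ carries $i-1$ independent vector fields. We also prove that the closed manifolds attaining the bound of Brehm and K\"uhnel are boundaries of such complexes. It follows that a non-spherical combinatorial $e$-manifold with at most $(3e+9)/2$ vertices can exist in only nine dimensions.
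\end{abstract}

\maketitle

\section{Introduction}

Hartshorne \cite{Ha} conjectured that a smooth projective variety whose codimension is less than half of its dimension is a complete intersection. The closest known statement for simplicial complexes is the following.

\begin{thm}[Brehm--K\"uhnel \cite{BK}]\label{t:BK}
Let $\Gamma$ be a closed connected combinatorial $e$-manifold on $n$ vertices. If $n<3e/2+3$, then $\Gamma$ is a sphere. If $\Gamma$ is $(i-1)$-connected but not $i$-connected, with $1\le i<e/2$, then $n\ge 2e+4-i$.
\end{thm}

Varbaro and Zaare-Nahandi \cite[Corollary 3.7]{VZ} found that almost the same bound holds without smoothness: a $(d-1)$-dimensional Buchsbaum complex $\Delta$ with $\rH_i(\Delta;K)\neq0$ has $n\ge 2d-i$ vertices. We call $\Delta$ \emph{extremal} if equality holds and $1\le i\le d-2$. Extremal complexes exist for all such $d$ and $i$, since the Alexander duals of even-dimensional cyclic polytopes are examples \cite{TY}.

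This leaves the question of what smoothness adds. In the first bound of Theorem \ref{t:BK}, a non-sphere can have $n=3e/2+3$ only for $e=2,4,8,16$, as for Zak's Severi varieties (see \cite{BK,CM}). Much less is known about the second bound. It is attained for $i=1$ in every dimension \cite{Ku}, and Lutz \cite{Lu} asked whether it is attained by $S^2\times S^4$ and $S^3\times S^4$.

We show that equality is restricted by the Radon--Hurwitz function $\rho$. If $m$ is an odd multiple of $2^{4a+b}$ with $0\le b\le 3$, then $\rho(m)=8a+2^b$. One has $\rho(m)\le 2\log_2m+2$, and $\rho(m)-1$ is the maximal number of independent vector fields on $S^{m-1}$ \cite{Ad62}.

\begin{thm}\label{t:A}
Let $\Delta$ be an extremal Buchsbaum complex over $\F_2$ in which every $(d-2)$-face lies in at most two facets. Then $i\le\rho(d-i-1)$.
\end{thm}

Thus an extremal complex with $i>2\log_2d+2$ must branch in codimension one. So must an extremal complex with $i\geq 2$ and $d-i$ even. For closed manifolds we obtain:

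\begin{thm}\label{t:B}
Let $1\le i\le j$, and let $\Gamma$ be a closed connected $\F_2$-homology manifold of dimension $i+j$ on $n$ vertices. Assume that $H_i(\Gamma;\F_2)$ is nonzero, and of dimension at least $2$ if $i=j$. Then $n\ge i+2j+4$. If equality holds, then:
\begin{enumerate}
\item $\Gamma$ has the $\F_2$-homology of $S^i\times S^j$, and it is the boundary of the Alexander dual of a neighborly $\F_2$-homology $(2j+1)$-sphere on the same vertices;
\item $i\le\rho(j+1)$;
\item $i<\rho(j+1)$ if $\Gamma$ is homotopy equivalent to $S^i\times S^j$.
\end{enumerate}
\end{thm}

The inequality for $n$ is that of Brehm and K\"uhnel, and the content lies in (1)--(3). Both questions of Lutz have a negative answer. Moreover, a combinatorial $e$-manifold with at most $(3e+9)/2$ vertices is homeomorphic to a sphere unless $e\in\{2,3,4,5,6,8,13,14,16\}$ (Corollary \ref{c:nine}). We do not prove that the condition $i\le\rho(j+1)$ is sufficient, and we prove nothing about Hartshorne's conjecture itself.

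The closest earlier works are those of Terai and Yoshida \cite{TY}, on Alexander duals of Buchsbaum complexes with linear resolution, and of Murai \cite{Mu}, on the tightness of sphere products with $i+2j+4$ vertices. Proposition \ref{p:dual} is close to the former, and Lemma \ref{l:tight} follows the method of the latter. Our main point is that the interior faces of $\Delta$ are closed under complementation, a relative of the complementarity of Arnoux and Marin \cite{AM}. From this we build an equivariant collapse map, which trivializes a spherical fibration over a real projective space.

Section 2 collects the results that we quote. Section 3 describes the extremal complexes and proves Theorem \ref{t:A}. Section 4 deals with closed manifolds.

\section{Preliminaries and conventions}

Complexes live on a set $V$ of $n$ elements, and $\overline A=V\setminus A$. We write $\Delta[A]$ for the induced subcomplex and $\Delta^\vee=\{A:\overline A\notin\Delta\}$ for the Alexander dual. A \emph{missing face} is a minimal non-face. A pure complex is \emph{Buchsbaum} over a field $K$ if the link of every nonempty face has reduced homology only in its top dimension. It is a \emph{closed homology manifold} if this top homology is always $K$, and a \emph{homology sphere} if the same holds for the empty face too. A homology $(2c-3)$-sphere is \emph{neighborly} if every subset of $V$ with $c-1$ elements is a face.

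We use Hochster's formula in the two forms (see \cite{MS})
\begin{equation}\label{e:hoch}
\beta_{|A|-k,A}(K[\Delta])=\dim\rH_{k-1}(\Delta[A]),\qquad
\beta_{k+1,\overline F}(K[\Delta^\vee])=\dim\rH_{k-1}(\lk_\Delta F),
\end{equation}
where $F\in\Delta$, and combinatorial Alexander duality in the form
\begin{equation}\label{e:alex}
\rH_{s-|F|-1}(\lk_{\Delta^\vee}F)\cong\rH^{n-s-2}(\Delta[\overline F])\qquad(F\in\Delta^\vee).
\end{equation}

\begin{thm}[Novik--Swartz \cite{NS}]\label{t:NS}
\leavevmode
\begin{enumerate}
\item Let $\Delta$ be Buchsbaum of dimension $d-1$ and let $\Theta$ be a linear system of parameters of $K[\Delta]$. For $k<d$, the socle of $K[\Delta]/(\Theta)$ has dimension at least $\binom dk\dim\rH_{k-1}(\Delta)$ in degree $k$.
\item A closed connected $\F_2$-homology $2i$-manifold $\Gamma$ on $n$ vertices satisfies $(-1)^i\binom{2i+1}{i}(\chi(\Gamma)-2)\le\binom{n-i-2}{i+1}$. If equality holds, every set of $i+1$ vertices is a face.
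\end{enumerate}
\end{thm}

\begin{thm}[\cite{PP,APP,KX}]\label{t:lef}
Let $L$ be an $\F_2$-homology $(e-1)$-sphere. Over a suitable field $K$ of characteristic $2$, the ring $K[L]$ has an Artinian reduction $Q$ by linear forms, and a linear form $\ell$, such that $\ell\colon Q_r\to Q_{r+1}$ is injective for all $r<e/2$.
\end{thm}

Let $\lambda$ be the tautological line bundle on a real projective space. An integer $k$ also stands for the trivial bundle of rank $k$. For a virtual bundle $E$ on a closed smooth manifold $P$, we write $S^E$ for the associated stable spherical fibration and $P^E$ for its Thom spectrum.

Atiyah duality \cite{At} identifies the homotopy classes of fiberwise stable maps $f\colon S^0\to S^E$ over $P$ with $\pi_0(P^{E-TP})$. Let $u(f)\in H^{\operatorname{rk}E}(P;\F_2)$ be the pullback of the Thom class by $f$. Under the Thom isomorphism, the mod $2$ Hurewicz image of $f$ is the Poincar\'e dual of $u(f)$.

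\begin{thm}[Adams]\label{t:adams}
If there is a fiberwise stable map $S^{m\lambda}\to S^m$ of odd degree over $\RP^{r}$, then $r<\rho(m)$.
\end{thm}

Indeed, by the mod $k$ Dold theorem \cite[Theorem 1.1]{Ad63}, an odd multiple of $m(\lambda-1)$ vanishes in $\widetilde J(\RP^r)$. This group is a finite $2$-group, so $m(\lambda-1)$ vanishes in it. By \cite{Ad62,Ad65} this happens exactly when $r<\rho(m)$. We will need the following consequence.

\begin{lem}\label{l:adams}
Let $m\ge1$, $r\ge0$, and let $E=m+(m+1)\lambda$ on $P=\RP^{2m+1+r}$. If there is a fiberwise stable map $f\colon S^0\to S^E$ with $u(f)\ne0$, then $r<\rho(m)$.
\end{lem}

\begin{proof}
Since $TP=(2m+2+r)\lambda-1$, we have $E-TP=G$, where $G=m+1-(m+1+r)\lambda$. So $f$ gives an element of $\pi_0(P^G)$ whose Hurewicz image is the generator of $H_r(P;\F_2)$. The rank of $G$ is $-r$, so the $0$-skeleton of $P^G$ is $(\RP^r)^G$, and our element comes from $\pi_0((\RP^r)^G)$. On $\RP^r$ we have $G=(m-m\lambda)-T\RP^r$. Atiyah duality on $\RP^r$ therefore gives a fiberwise stable map $S^0\to S^{m-m\lambda}$ whose class in $H^0(\RP^r;\F_2)$ is nonzero. Now apply Theorem \ref{t:adams}.
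\end{proof}

\section{Extremal Buchsbaum complexes versus vector fields on spheres}

In this section $i\ge1$ and $c\ge2$ are integers, and
\[
d=c+i,\qquad n=2c+i=2d-i,\qquad m=c-1.
\]
Thus $c$ is the codimension. We begin with the dual description of extremal complexes, which holds over any field.

\begin{prop}\label{p:dual}
For a complex $\Delta$ on $V$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Delta$ is Buchsbaum of dimension $d-1$ and $\rH_i(\Delta)\ne0$;
\item[(ii)] $\Delta^\vee$ is a neighborly homology $(2c-3)$-sphere.
\end{itemize}
In this case $\Delta$ has the homology of $S^i$, and $K[\Delta^\vee]$ has a pure resolution with degrees $(0,c,c+1,\dots,c+i,n)$.
\end{prop}

\begin{proof}
Assume (ii). Then $K[\Delta^\vee]$ is Gorenstein of codimension $i+2$ with last shift $n$, and its ideal has no elements of degree less than $c$. For $0\le k\le i$, the shifts at step $k+1$ are at least $c+k$. By self-duality they are at most $n-(c+i-k)=c+k$. So the resolution is pure as stated, and \eqref{e:hoch} gives (i) and the homology of $\Delta$.

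Assume (i). We may take $K$ infinite. An Artinian reduction $Q$ of $K[\Delta]$ is a quotient of $S=K[y_1,\dots,y_c]$, and $\dim S_{i+1}=\binom d{i+1}$. By Theorem \ref{t:NS}(1), $Q=S/(y_1,\dots,y_c)^{i+2}$, $\rH_i(\Delta)=K$, and $\rH_k(\Delta)=0$ for all other $k<d-1$. By Schenzel's formula \cite{Sc}, $h_k(\Delta)=\dim Q_k=\dim S_k$ for $k\le i+1$. Hence $I_\Delta$ has no elements of degree at most $i+1$.

The top local cohomology module of $K[\Delta]$ vanishes in degrees greater than $i+1-d$, because $Q$ vanishes in degrees greater than $i+1$. The only other nonzero one is the $(i+1)$st, which lies in degree $0$. So $K[\Delta]$ has regularity $i+1$. It follows that $\rH_{d-1}(\Delta)=0$ and that $I_\Delta$ has an $(i+2)$-linear resolution. By the Eagon--Reiner theorem, $K[\Delta^\vee]$ is Cohen--Macaulay of codimension $i+2$.

By \eqref{e:hoch}, its only possible nonzero Betti numbers are $\beta_{0,0}=\beta_{i+2,n}=1$ and $b_k=\beta_{k+1,c+k}$ for $0\le k\le i+1$. The $i+2$ Herzog--K\"uhl equations form a Vandermonde system in the $b_k$, so they have a unique solution. The pure table with degrees $(0,c,\dots,c+i,n)$ and first entry $1$ is a solution, since its last entry is $\prod_{k=0}^i\frac{c+k}{n-c-k}=1$. So $K[\Delta^\vee]$ is Gorenstein with last shift $n$ and has its generators in degree $c$. This is (ii).
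\end{proof}

From now on, homology and cohomology have coefficients in $\F_2$. Until the end of the proof of Theorem \ref{t:main}, $\Delta$ is extremal over $\F_2$ and each of its $(d-2)$-faces lies in at most two facets. Put
\[
\cP=\{A\in\Delta:\overline A\in\Delta\},\qquad \partial\Delta=\Delta\setminus\cP.
\]
The family $\cP$ is closed under complementation, and its members have between $c$ and $d$ elements. It is also \emph{convex}: a set lying between two members is a member.

\begin{lem}\label{l:interior}
\leavevmode
\begin{enumerate}
\item The link of a nonempty face $A$ has the homology of a sphere if $A\in\cP$, and is acyclic otherwise. The family $\partial\Delta$ is a subcomplex.
\item Each member of $\cP$ of size $d-1$ lies in exactly two members of size $d$. Each member of size $c+1$ contains exactly two members of size $c$.
\item $H^k(\Delta,\partial\Delta)$ is $\F_2$ for $k=m$ and $k=d-1$, and is zero otherwise. The space $\Delta^\circ=|\Delta|\setminus|\partial\Delta|$ has the homology of $S^i$.
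\end{enumerate}
\end{lem}

\begin{proof}
Let $\cP'$ be the family of nonempty faces whose link is not acyclic. By \eqref{e:hoch} and the multigraded self-duality of the resolution of $\F_2[\Delta^\vee]$, it is closed under complementation. Hence $\cP'\subseteq\cP$.

Let $A\in\cP'$. Its link is Cohen--Macaulay, hence strongly connected, and each codimension one face of the link lies in at most two facets. So the only nonzero top cycle of the link is the sum of all its facets. It follows that every face of $\Delta$ containing $A$ belongs to $\cP'$. Now let $A\in\cP$ and choose a facet $F\supseteq\overline A$. Then $F\in\cP'$, so $\overline F\in\cP'$, and $A\supseteq\overline F$ gives $A\in\cP'$. This proves (1) and the first half of (2). The second half follows by complementation.

Since $\Delta$ is Buchsbaum, the Verdier dualizing complex of $|\Delta|$ is a single sheaf in degree $1-d$. By (1) its stalks are $\F_2$ on the open set $\Delta^\circ$ and zero elsewhere, and the sum of the facets trivializes it on $\Delta^\circ$. So it is the constant sheaf on $\Delta^\circ$ extended by zero. Taking cohomology with compact supports on $|\Delta|$ and on $\Delta^\circ$ gives
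\[
H_{d-1-k}(\Delta)\cong H^k(\Delta,\partial\Delta)\cong H_{d-1-k}(\Delta^\circ).
\]
Now (3) follows from Proposition \ref{p:dual}.
\end{proof}

The next parity statement resembles the Conway--Gordon--Sachs theorem on linked triangles.

\begin{lem}\label{l:odd}
Every set $W\subseteq V$ of size $2c$ has an odd number of unordered partitions into two members of $\cP$.
\end{lem}

\begin{proof}
Identify the subsets of $V$ with the vertices of the cube $[-1,1]^V$. Let $C$ be the union of the faces $[A,A']$ with $A\subseteq A'$ in $\cP$. By convexity, $C$ is a subcomplex of the cube whose face poset is the poset of intervals of $\cP$. So $C$ is homotopy equivalent to the order complex of $\cP$, which is a deformation retract of $\Delta^\circ$. Thus $C$ has dimension $i$ and the homology of $S^i$. By Lemma \ref{l:interior}(2), each $(i-1)$-cube of $C$ lies in exactly two $i$-cubes.

The antipodal map acts freely on $C$. Let $w\in H^1(C/{\pm})$ be the class of the double cover. By the Gysin sequence, $H^i(C/{\pm})$ is $\F_2$, generated by $w^i$. The sum $z$ of all $i$-cells of $C/{\pm}$ is a nonzero top cycle, so $w^i(z)=1$.

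The $i$ coordinates indexed by $\overline W$ define an odd map $C\to\R^i$. This is a section of a bundle on $C/{\pm}$ with mod $2$ Euler class $w^i$. Its zeros in $C$ are transverse, and they are the centers of the cubes $[A,A']$ with $A'\setminus A=\overline W$. Such a cube is the same thing as an ordered partition $(A,\overline{A'})$ of $W$ into members of $\cP$, and the antipodal map reverses the order. So the number of unordered partitions is congruent to $w^i(z)$.
\end{proof}

We can now prove the main result, which contains Theorem \ref{t:A}.

\begin{thm}\label{t:main}
We have $i\le\rho(m)$. If some stable map $|\Delta|/|\partial\Delta|\to S^m$ is nonzero on $H^m$, then $i<\rho(m)$.
\end{thm}

\begin{proof}
Put $T=|\Delta|/|\partial\Delta|$, the one-point compactification of $\Delta^\circ$. Apart from the base point, its cells are the members of $\cP$, so they have dimension at least $m$. By Lemma \ref{l:interior}(2), the cochain with value $1$ on every $m$-cell is a cocycle. By Lemma \ref{l:interior}(3), it is the only nonzero $m$-cocycle. Hence:
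\begin{equation}\label{e:deg}
\text{a stable map $T\to S^m$ that is nonzero on $H^m$ has odd degree on each $m$-cell.}
\end{equation}

\emph{Step 1: the collapse map.} Write a point $x$ of the unit sphere $S^{n-1}\subset\R^V$ as $x=x^+-x^-$, where $x^+$ and $x^-$ are nonnegative with disjoint supports. Let
\[
\Omega=\{x\in S^{n-1}:\supp x^+\in\cP\text{ and }\supp x^-\in\cP\}.
\]
This set is open. Indeed, let $x\in\Omega$ have supports $A$ and $B$. The positive support of a nearby point lies between $A$ and $\overline B$, and its negative support lies between $B$ and $\overline A$. Both belong to $\cP$ by convexity.

Denoting by $|\cdot|$ the sum of the coordinates, consider
\[
\Omega\longrightarrow\Delta^\circ\times\Delta^\circ\times\R,\qquad
x\longmapsto\Big(\frac{x^+}{|x^+|},\frac{x^-}{|x^-|},\log\frac{|x^+|}{|x^-|}\Big).
\]
This is a homeomorphism onto the set of triples whose first two entries have disjoint supports. That set is closed, so the map is proper. Sending the complement of $\Omega$ to the base point, we get a continuous map
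\[
\Phi\colon S^{n-1}\longrightarrow T\wedge T\wedge S^1.
\]
It is equivariant, where the involution is antipodal on the left, and on the right exchanges the two copies of $T$ and reflects $S^1$.

\emph{Step 2: the second assertion.} Let $\tau\colon\Sigma^kT\to S^{m+k}$ be nonzero on $H^{m+k}$. Composing $\Phi$ with $\tau\wedge\tau$ gives an equivariant map
\[
S^{n-1}_+\wedge S^k\wedge S^k\longrightarrow S^{m+k}\wedge S^{m+k}\wedge S^1.
\]
The exchange of factors on $\R^k\times\R^k$ defines the bundle $k+k\lambda$ on $\RP^{n-1}$. So we have a fiberwise stable map $f\colon S^0\to S^E$ over $\RP^{n-1}$, with $E=m+(m+1)\lambda$.

To compute $u(f)\in H^{2m+1}(\RP^{n-1})$, we restrict to the coordinate subspace $\RP^{2m+1}$ given by a set $W$ of size $2c=2m+2$. There $u(f)$ is the mod $2$ degree of $f$. Members of $\cP$ have at least $c$ elements, so $\Omega\cap\R^W$ is a disjoint union of open orthants of the sphere, one for each ordered partition $(A,B)$ of $W$ into members of $\cP$. The map $\Phi$ sends such an orthant homeomorphically onto the product of the open cells $A$, $B$ and $\R$. By \eqref{e:deg}, each antipodal pair of orthants contributes $1$ to the degree. So $u(f)\ne0$ by Lemma \ref{l:odd}. As $n-1=2m+1+i$, Lemma \ref{l:adams} gives $i<\rho(m)$.

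\emph{Step 3: the first assertion.} Choose a facet $F$ and a vertex $v\in F$. Let $T_0$ be $T$ with the open cell $F$ removed. The top cycle of $T$ contains $F$, so $T_0$ has the mod $2$ cohomology of $S^m$, and $H^m(T)\cong H^m(T_0)$. Therefore $T_0$ is stably equivalent to $S^m$ after localization at $2$. Clearing an odd denominator, we obtain a map $\tau\colon\Sigma^kT_0\to S^{m+k}$ that is nonzero on $H^{m+k}$. As in \eqref{e:deg}, it has odd degree on each $m$-cell.

On the equator $S^{n-2}=\{x_v=0\}$ neither support equals $F$, so $\Phi$ maps $S^{n-2}$ into $T_0\wedge T_0\wedge S^1$. We repeat Step 2 over $\RP^{n-2}$, with a set $W$ not containing $v$. Now Lemma \ref{l:adams} applies with $r=i-1$ and gives $i\le\rho(m)$.
\end{proof}

By Alexander duality this becomes a statement on neighborly spheres.

\begin{cor}\label{c:spheres}
Let $\Sigma$ be a neighborly $\F_2$-homology $(2c-3)$-sphere with more than $2c+\rho(c-1)$ vertices. Then some set of $c+1$ vertices contains three missing faces of $\Sigma$. Equivalently, $\beta_{2,A}(\F_2[\Sigma])\ge2$ for some $A$.
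\end{cor}

\begin{proof}
By Proposition \ref{p:dual}, $\Sigma^\vee$ is extremal, with $i>\rho(c-1)$. Its facets are the complements of the missing faces of $\Sigma$. Apply Theorem \ref{t:main} and \eqref{e:hoch}.
\end{proof}

\begin{exam}
For $i=1$ and any $m$, the cyclic intervals of length $d$ in $\mathbb Z/(2d-1)$ generate a complex satisfying the hypotheses of Theorem \ref{t:A} \cite{Ku}. Next, take a closed connected $\F_2$-homology $2i$-manifold with $3i+3$ vertices and $H_i\ne0$. Deleting a vertex gives such a complex with $m=i$, and the condition $i\le\rho(i)$ says that $i\in\{1,2,4,8\}$. This recovers the four dimensions of Brehm and K\"uhnel. All four occur, the last one by work of Gaifullin \cite{Ga}. So the bound $i\le\rho(m)$ is attained for every odd $m$ and for $m=2,4,8$.
\end{exam}

\section{Closed manifolds and the bound of Brehm and K\"uhnel}

In this section $\Gamma$ is as in Theorem \ref{t:B} and $e=i+j$. Recall that $\Gamma$ is \emph{tight} if $H_*(\Gamma[A])\to H_*(\Gamma)$ is injective for all $A\subseteq V$. The first lemma uses the averaged Morse inequalities of Bagchi and Datta \cite{BD}, estimated through graded Betti numbers as in \cite{Mu}.

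\begin{lem}\label{l:tight}
We have $n\ge i+2j+4$. If equality holds, $\Gamma$ is tight and has the homology of $S^i\times S^j$. In that case, moreover:
\begin{itemize}
\item[(a)] if $i<j$, there is a set $A\neq V$ of size $e+2$ with $H_i(\Gamma[A])=0$;
\item[(b)] if $i=j$, every set of $i+1$ vertices is a face.
\end{itemize}
\end{lem}

\begin{proof}
Let $i<j$. Put $N=n-1$, $c=n-e-2$ and $L_v=\lk_\Gamma v$. For an ordering of $V$, let $A_v$ be the set of vertices preceding $v$, and put $\mu_k=\sum_v\dim\rH_{k-1}(L_v[A_v])$. The summand for $v$ is $\dim H_k(\Gamma[A_v\cup v],\Gamma[A_v])$. So $\mu_k\ge\dim H_k(\Gamma)$, and $\Gamma$ is tight if equality holds for all $k$ and all orderings. By \eqref{e:hoch}, the average of $\mu_k$ over the orderings is
\[
\bar\mu_k=\frac1n\sum_v\sum_s\beta_{s-k,s}(K[L_v])\Big/\binom Ns,
\]
where Betti numbers are taken over a polynomial ring in $N$ variables.

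Take $Q$ and $\ell$ for $L_v$ as in Theorem \ref{t:lef}. Then $B=Q/\ell Q$ is a quotient of $S=K[y_1,\dots,y_c]$; let $\mathfrak n=(y_1,\dots,y_c)$. Suppose that $k\ge1$ and that $\ell$ is injective on $Q$ in degrees at most $k$. We claim that, for $p\ge1$,
\begin{equation}\label{e:betti}
\beta_{p,p+k}(K[L_v])\le\beta^S_{p,p+k}(B)\le\beta^S_{p,p+k}(S/\mathfrak n^{k+1})=\binom{c+k}{p+k}\binom{p+k-1}{k}.
\end{equation}
The kernel of the map of Koszul homology $H_p(\ell,y;Q)\to H_p(y;B)$ is a quotient of $H_{p-1}(y;(0:_Q\ell)(-1))$, which lies in degrees greater than $p+k$. This gives the first inequality. For the second, $H_p(y;B)_{p+k}$ is contained in the cokernel of $\Lambda^{p+1}\otimes B_{k-1}\to\Lambda^p\otimes B_k$. This is a quotient of the corresponding cokernel for $S$, which is $H_p(y;S/\mathfrak n^{k+1})_{p+k}$.

Since $i<e/2$, we may use \eqref{e:betti} with $k=i$. By Vandermonde's identity,
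\[
1\le\bar\mu_i\le\sum_s\frac{\binom{c+i}{s}\binom{s-1}{i}}{\binom Ns}
=\sum_s\frac{\binom{s-1}{i}\binom{N-s}{j+1}}{\binom N{j+1}}=\frac{\binom N{e+2}}{\binom N{j+1}}.
\]
So $N\ge(e+2)+(j+1)$, which is the stated bound.

If equality holds, then $c+i=e+2$, and \eqref{e:betti} is an equality for $k=i$ and all $p$ and $v$. For $p=c$ this says that the socle of $B$ in degree $i$ has dimension $\dim S_i$. So $B=S/\mathfrak n^{i+1}$. In particular $L_v$ has $N$ vertices, so $\bar\mu_0=1$. Also $\ell\colon Q_r\to Q_{r+1}$ is surjective for $r\ge i$. As $Q$ is Gorenstein of socle degree $e$, it is injective for $r<j$. Hence \eqref{e:betti} gives $\bar\mu_k=0$ for $0<k<j$, $k\ne i$.

Reversing the ordering and using Alexander duality in the links gives $\bar\mu_k=\bar\mu_{e-k}$. So $\bar\mu_k$ is $1$ for $k=0,i,j,e$ and is $0$ otherwise. By Poincar\'e duality, $\Gamma$ has nonzero homology in these four degrees. Thus $\Gamma$ is tight and has the stated homology. Finally, $\beta_{c,c+i}(K[L_v])\ne0$ yields a set $A\not\ni v$ of size $e+2$ with $H_i(\Gamma[A\cup v],\Gamma[A])\neq0$. By tightness, $H_i(\Gamma[A])$ is then a proper subspace of $H_i(\Gamma)=\F_2$. This is (a).

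Let $i=j$ and $n\le 3i+4$. By the case already treated and duality, $H_k(\Gamma)=0$ for $k\ne0,i,2i$. Since $\binom{2i+2}{i+1}=2\binom{2i+1}{i}$, Theorem \ref{t:NS}(2) gives $n=3i+4$, $\dim H_i(\Gamma)=2$, and (b). By (b), no nonempty induced subcomplex has reduced homology in degree less than $i$. Tightness follows from this and from the duality $H_{k+1}(\Gamma,\Gamma[A])\cong H^{e-k-1}(\Gamma[\overline A])$.
\end{proof}

\begin{prop}\label{p:fill}
If $n=i+2j+4$, then $\Gamma=\partial\Delta$ for a complex $\Delta$ that satisfies the hypotheses of Theorem \ref{t:A}, with $d=e+2$ and $c=j+2$.
\end{prop}

\begin{proof}
The space $H=\bigoplus_{0<k<e}H_k(\Gamma)$ has dimension $2$ and a nondegenerate intersection form. For $\emptyset\ne A\ne V$, tightness makes $H_A=\rH_*(\Gamma[A])$ a subspace of $H$, and duality gives $H_{\overline A}=H_A^\perp$. We have $H_A=0$ if and only if $A\in\Gamma$, because a missing face induces a sphere. It follows that $\Gamma\subseteq\Gamma^\vee$, and that $\Gamma^\vee\setminus\Gamma$ consists of the sets $A$ with $\dim H_A=1$.

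Choose a nonzero $b\in H_j(\Gamma)$ orthogonal to itself. For $i=j$ this is possible because $x\mapsto x\cdot x$ is linear. Put
\[
\cP=\{A:H_A=\F_2b\},\qquad\Delta=\Gamma\cup\cP.
\]
Then $\Delta$ is a simplicial complex, and $\cP$ consists of the faces of $\Delta$ whose complement is a face. Members of $\cP$ carry a $j$-cycle, so they have at least $c$ elements, and hence at most $n-c=d$.

\emph{The family $\cP$ is nonempty.} If $i<j$, it contains the set of Lemma \ref{l:tight}(a). If $i=j$, let $F$ be any facet of $\Gamma$. The complex $\Gamma[\overline F]$ has $i+3$ vertices and a complete $i$-skeleton. So $H=H_{\overline F}$ is generated by the boundaries of the missing faces $\overline F\setminus w$, with the single relation that their sum is zero. There are therefore three of them, representing the three nonzero classes. Thus $F\cup w\in\cP$ for exactly one $w$.

\emph{Relative homology of links.} For a nonempty $F\in\Delta$, let us grade the chains of its links by \emph{size}, a face $G$ of the link having size $|F\cup G|$. If $F\notin\Gamma$, we let $\lk_\Gamma F$ be void. By \eqref{e:alex}, $\lk_{\Gamma^\vee}F$ has reduced homology only in the sizes $n-j-2=d$ and $n-i-2\ge d$. The complex $\lk_\Gamma F$ has reduced homology only in size $d-1$. Comparable members of $\Gamma^\vee\setminus\Gamma$ have the same $H_A$. So the chain complex of $(\lk_\Delta F,\lk_\Gamma F)$ is a direct summand of that of $(\lk_{\Gamma^\vee}F,\lk_\Gamma F)$. Hence:
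\begin{equation}\label{e:rel}
(\lk_\Delta F,\lk_\Gamma F)\text{ has no homology in sizes less than }d.
\end{equation}

\emph{Faces of size $d-1$.} Let $F\in\Delta$ have size $d-1$. If $F\in\cP$, then $\lk_\Delta F=\lk_{\Gamma^\vee}F$ consists of exactly two points, by \eqref{e:alex}. If $F\in\Gamma$, we claim that $F$ lies in at most one member of $\cP$. For $i=j$ we saw this above. For $i<j$, such a member is an isolated vertex of $\lk_{\Gamma^\vee}F$. By \eqref{e:alex}, this link has two components and nonzero $H_{j-i}$, so it has at most one isolated vertex.

\emph{Conclusion.} Let $G$ be maximal among the faces of $\Gamma$ that lie in a member of $\cP$. Then $G\ne\emptyset$, and the chain complex of $(\lk_\Delta G,\lk_\Gamma G)$ is the unaugmented chain complex of a nonempty simplicial complex. It has homology in size $|G|+1$, so $|G|=d-1$ by \eqref{e:rel}. Therefore the boundary of the sum of all faces of $\Delta$ of size $d$ is a nonzero $e$-cycle of $\Gamma$, that is, its fundamental cycle.

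It follows that, for every nonempty $F\in\Gamma$, the fundamental cycle of $\lk_\Gamma F$ bounds in $\lk_\Delta F$. Together with \eqref{e:rel}, this shows that no link of a nonempty face of $\Delta$ has reduced homology in size less than $d$. So $\Delta$ is pure and Buchsbaum of dimension $d-1$. Finally, $H_i(\Delta)$ is $H_i(\Gamma)$ if $i<j$, and $H_i(\Gamma)/\F_2b$ if $i=j$. It is nonzero in both cases, and $n=2d-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The inequality and (1) follow from Lemma \ref{l:tight} and Propositions \ref{p:fill} and \ref{p:dual}. Since $m=c-1=j+1$, part (2) follows from Theorem \ref{t:main}.

For (3), the coboundary $H^j(\Gamma)\to H^{j+1}(\Delta,\Gamma)$ is onto, because $H^{j+1}(\Delta)=0$. The group $H^j(\Gamma)$ is spanned by classes pulled back along maps $g\colon|\Gamma|\to S^j$. For a suitable $g$, the composite $|\Delta|/|\Gamma|\to\Sigma|\Gamma|\to S^{j+1}$ is therefore nonzero on $H^{j+1}$. The second assertion of Theorem \ref{t:main} applies.
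\end{proof}

Since $\rho(5)=1$, there is no triangulation of $S^2\times S^4$ with $14$ vertices, and none of $S^3\times S^4$ with $15$ vertices. Lutz's triangulations of $S^2\times S^3$ with $12$ vertices and of $S^3\times S^3$ with $13$ vertices \cite{Lu} correspond to $\rho(4)=4$.

\begin{cor}\label{c:nine}
Let $\Gamma$ be a closed connected combinatorial $e$-manifold with at most $(3e+9)/2$ vertices that is not homeomorphic to a sphere. Then $e\in\{2,3,4,5,6,8,13,14,16\}$.
\end{cor}

\begin{proof}
We may assume $e\ge7$. Put $i=\lfloor e/2\rfloor$. By Theorem \ref{t:BK}, $\Gamma$ is $(i-1)$-connected. By the generalized Poincar\'e conjecture and duality, $H_i(\Gamma;\mathbb Z)\ne0$.

Let $e=2i$. Then $H_i(\Gamma;\mathbb Z)$ is free. If its rank is $1$, then $i\in\{4,8\}$ by the Hopf invariant one theorem \cite{Ad60}. Otherwise Theorem \ref{t:B} gives $i\le\rho(i+1)$, so $i=7$.

Let $e=2i+1$ and $j=i+1$. Then $n=i+2j+4$ by Theorem \ref{t:BK}, and $H^j(\Gamma;K)\ne0$ for some field $K$. For a facet $F$, the complex $\Gamma[\overline F]$ is homotopy equivalent to $\Gamma$ minus a point. So \eqref{e:alex} gives $H^j(\Gamma;K)\cong\rH_0(\lk_{\Gamma^\vee}F;K)$ for every field $K$. The dimension of the right side does not depend on $K$, so $H_i(\Gamma;\F_2)\ne0$. Theorem \ref{t:B} gives $i\le\rho(i+2)$, so $i=6$.
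\end{proof}

Examples are known in all these dimensions except $13$ and $14$ (see \cite{Lu,Ga}). Theorem \ref{t:B} allows $S^6\times S^7$ with $24$ vertices and $S^7\times S^7$ with $25$ vertices. We do not know whether these triangulations exist.

\end{document}
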